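# A Short Analysis of the Greedy Algorithm for Shortcut Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bals, Blikstad, Bodwin, Dadush, Forster, and Nazari proved that a natural greedy algorithm builds shortcut sets of hopbound $\beta$ and size $\widetilde O(n^{3/2}/\beta^{3/2}+n^2/\beta^3)$, matching the tradeoff of Kogan and Parter. Their analysis covers DAGs, and it reaches other directed graphs through preprocessing. We give a shorter proof, by a second-moment count of the pairs of long shortest paths that meet. It needs no consistent tiebreaking, no base path, and no division of intersections into heavy and light. It also never uses acyclicity, so the unmodified algorithm achieves the bound on every directed graph.

## 1 Introduction

This paper concerns *shortcut sets*: extra edges that shorten the paths of a directed graph without changing which nodes can reach which. They are a standard tool in parallel, distributed, and dynamic reachability algorithms.

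**Definition 1.1 (Shortcut sets).** Let $G$ be a directed graph with transitive closure $G^*$. A *shortcut set* is a set $H\subseteq E(G^*)$. It has *hopbound* at most $\beta$ if $\operatorname{dist}_{G\cup H}(s,t)\le\beta$ whenever $s$ can reach $t$ in $G$.

The main question is how large $H$ must be in terms of $\beta$ and the number of nodes $n$. The table lists the upper bounds relevant here, with $\widetilde O$ hiding polylogarithmic factors in $n$. A polynomial gap remains. At near-linear size these bounds give hopbound $\widetilde O(n^{1/3})$, while the lower bound is $\widetilde\Omega(n^{1/4})$ [BH23, VXX24].

| Size | Method | Citation |
|---|---|---|
| $\widetilde O(n^2/\beta^2)$ | sampling nodes | [UY91] |
| $O(n^2/\beta^2)$ | greedy | [BRR10] |
| $\widetilde O(n^{3/2}/\beta^{3/2}+n^2/\beta^3)$ | chain covers and sampling | [KP22] |
| $\widetilde O(n^{3/2}/\beta^{3/2}+n^2/\beta^3)$ | greedy, after reducing to a DAG | [BBB+25] |

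### 1.1 The Greedy Algorithm and Its Previous Analysis

Bals et al. [BBB+25] study the following variant of an algorithm of Berman, Raskhodnikova, and Ruan [BRR10].

> **Algorithm 1.** *Input:* a directed graph $G$ and a hopbound $\beta\ge1$.
>
> Start with $H=\emptyset$, and define the *potential*
> $$\phi(H):=\sum_{(s,t)\,:\ \beta<\operatorname{dist}_{G\cup H}(s,t)<\infty}\operatorname{dist}_{G\cup H}(s,t).$$
> While $\phi(H)>0$, add to $H$ an edge of $G^*$ that lowers $\phi$ the most, breaking ties arbitrarily. Return $H$.

Their main theorem [BBB+25, Theorem 1.4] is the last row of the table. Its proof has four stages:

1. Choose shortest paths consistently, so that in a DAG any two of them intersect in a contiguous subpath.
2. Use a two-stage random experiment to find a short *base path* whose nodes lie on many long shortest paths.
3. Classify the paths meeting the base path as heavy or light according to a threshold $\sigma$, treat each class in its own lemma, and optimize $\sigma$.
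4. Reduce general graphs to DAGs by contracting strongly connected components, after subsampling the nodes if the size budget is sublinear.

The last stage is there because, in a graph with cycles, two shortest paths can visit their common nodes in opposite orders.

### 1.2 Our Results

We prove their theorem without any of these stages.

**Theorem 1.2.** *On every $n$-node directed graph, Algorithm 1 returns a shortcut set of hopbound at most $\beta$ and size*
$$|H|\le\widetilde O\left(\frac{n^{3/2}}{\beta^{3/2}}+\frac{n^2}{\beta^3}\right).$$

This contains both parts of [BBB+25, Theorem 1.4], and the part about general graphs now holds with no preprocessing. The whole proof is in Section 2 and relies on no outside results.

The idea is as follows. There are only $n$ nodes, so the suffixes of long shortest paths must overlap a great deal in total. If no single edge makes much progress, then few pairs of suffixes meet, and their overlaps have a small second moment. The Cauchy–Schwarz inequality shows that these three facts are incompatible.

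Section 2 gives a factor $\log^{3/2}n$ on the first term and $\log n$ on the second. For DAGs, the analysis in [BBB+25] gives $\log n$ on both. The difference does not affect the theorem, but we show in Section 3 that it can be removed, again for all directed graphs.

**Theorem 1.3.** *On every $n$-node directed graph, the output of Algorithm 1 has size $O\big((n^{3/2}/\beta^{3/2}+n^2/\beta^3)\log n\big)$.*

We do not revisit the other results of [BBB+25], on matching hopsets and on a variant of the algorithm that uses chain covers.

### 1.3 Other Related Work

Several ingredients below come from earlier work. The potential reduction framework is from [BRR10, BBB+25]. Joining a node to the first node it can reach on a path is an idea of Kogan and Parter [KP22]. Bals et al. use such edges in their light case and edges along a shared subpath in their heavy case; Lemma 2.2 puts both in one statement. Lemma 2.3 is their convexity estimate for suffix degrees, and Lemma 2.4 adapts their light case. The threshold in Section 3 is also theirs.

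The second-moment method is of course standard. Our contribution is to apply it to all pairs of paths at once, together with Lemma 2.5, which is insensitive to the order in which two paths visit their common nodes.

More recent work obtains the Kogan–Parter tradeoff for $\beta=O(n^{1/3})$ by a faster deterministic algorithm [BDH+26] and by a low-communication protocol [BS26]. Both use chain covers and a reduction to DAGs. Haeupler, Roeyskoe, and Zhang [HRZ26] study barriers to implementing shortcut constructions efficiently, including greedy ones. We know of no other proof of this tradeoff for Algorithm 1 besides that of [BBB+25].

## 2 Greedy Achieves the Kogan–Parter Bound on All Directed Graphs

In this section we prove Theorem 1.2. The hopbound is guaranteed by the stopping rule, so the task is to count rounds.

Call a pair *active* if it contributes to $\phi$. Joining the ends of an active pair lowers $\phi$, so every round adds a new edge and there are at most $n^2$ rounds. This settles the case $\beta<6$. If $\beta\ge n$ there are no rounds at all. We therefore assume $6\le\beta<n$.

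### 2.1 Potential Reduction Lemma and Proof of Theorem 1.2

In a given round, write $\phi$ for the current potential and $\Delta$ for the largest decrease that one edge of $G^*$ can achieve.

**Lemma 2.1 (Potential Reduction Lemma).** *In every round, $\Delta\ge\phi/R$, where*
$$R=O\left(\frac{n^{3/2}\sqrt{\log n}}{\beta^{3/2}}+\frac{n^2}{\beta^3}\right).$$

Theorem 1.2 follows quickly. The potential starts at no more than $n^3$, so after $r$ rounds it is at most $n^3e^{-r/R}$. Since it is a nonnegative integer, it reaches zero within $O(R\log n)$ rounds, and each round adds one edge.

### 2.2 Proof of Lemma 2.1

Fix a round. All paths and distances are in the current graph $G\cup H$. Choose an arbitrary shortest path for each active pair, and let $\Pi$ be the set of chosen paths. Writing $\operatorname{len}(p)$ for the number of edges of $p$, we have $\phi=\sum_{p\in\Pi}\operatorname{len}(p)$.

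The next lemma is the only place where we construct a shortcut edge.

**Lemma 2.2 (Rerouting).** *Let $u$ be a node, let $B$ be a path with at most $b$ nodes, and let $g\ge1$. At most $\Delta/g$ paths of $\Pi$ visit $u$ and then, at least $b+g$ steps later, visit a node of $B$.*

*Proof.* We may assume that such a path exists. Let $v$ be the first node of $B$ that is reachable from $u$.

Consider any such path $q$, and let $y\in B$ be a node that it visits at least $b+g$ steps after $u$. Then $y$ is reachable from $u$, so $B$ leads from $v$ to $y$ in at most $b-1$ steps. As $q$ is a shortest path, this forces $v\ne u$, and so $(u,v)$ is an edge of $G^*$.

After adding $(u,v)$, we can travel from $u$ to $y$ in at most $b$ steps. The distance between the ends of $q$ thus falls by at least $g$, and so does the corresponding term of $\phi$. The same edge works for every such $q$, and no term of $\phi$ increases. Hence $g$ times the number of such paths is at most $\Delta$. ∎

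For $p\in\Pi$, put $k_p:=\lfloor\operatorname{len}(p)/6\rfloor$ and $K:=\sum_{p\in\Pi}k_p$. Since $\operatorname{len}(p)>\beta\ge6$, we have $k_p\ge\operatorname{len}(p)/12$. Therefore
$$k_p\ge\beta/12\qquad\text{and}\qquad K\ge\phi/12.$$

The *suffix* of $p$ is the subpath formed by its last $2k_p$ nodes. *Mark* every second node of the suffix, and let $M(p)$ be the resulting set of $k_p$ nodes. For $p,q\in\Pi$, let $X_{pq}:=|M(p)\cap M(q)|$. We estimate three quantities, each taken over ordered pairs $(p,q)$, with $p=q$ allowed:
$$S:=\sum_{p,q}X_{pq},\qquad I:=\big|\{(p,q):X_{pq}>0\}\big|,\qquad Q:=\sum_{p,q}X_{pq}(X_{pq}-1).$$

**Lemma 2.3 (The total overlap is large).** $S\ge K^2/n$.

*Proof.* Let $c(x)$ be the number of paths on which $x$ is marked. Then $\sum_xc(x)=K$, and so $S=\sum_xc(x)^2\ge K^2/n$ by convexity. ∎

**Lemma 2.4 (Few pairs meet).** $I\le O(nK\Delta/\beta^3)$.

*Proof.* Fix $p$, and let $F$ be the set of paths $q$ with $X_{pq}>0$ and $\operatorname{len}(q)\ge\operatorname{len}(p)$.

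Take $q\in F$, and let $u$ be one of its first $k_p$ nodes. Then $u$ is fewer than $k_q$ steps from the start of $q$, while every node of $M(q)$ is more than $4k_q$ steps from the start. So $q$ visits the suffix of $p$ at least $3k_q\ge3k_p$ steps after $u$.

Apply Lemma 2.2 with $B$ the suffix of $p$, $b=2k_p$, and $g=k_p$. It shows that any given node is among the first $k_p$ nodes of at most $\Delta/k_p$ paths of $F$. Summing over the $n$ nodes gives $|F|\,k_p\le n\Delta/k_p$.

Each pair counted by $I$ is counted in this way from its shorter member. Using $k_p\ge\beta/12$, we get
$$I\le2\sum_p\frac{n\Delta}{k_p^2}\le2n\Delta\sum_p\frac{k_p}{(\beta/12)^3}=O\left(\frac{nK\Delta}{\beta^3}\right).\qquad∎$$

**Lemma 2.5 (The second moment is small).** $Q\le4K\Delta(1+\ln n)$.

*Proof.* For distinct nodes $x,y$, let $c(x,y)$ be the number of paths on which both are marked and $x$ comes first. The product $X_{pq}(X_{pq}-1)$ counts the ordered pairs of distinct nodes marked on both $p$ and $q$. Using $(a+a')^2\le2a^2+2a'^2$, we obtain
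$$Q=\sum_{x\ne y}\big(c(x,y)+c(y,x)\big)^2\le4\sum_{x\ne y}c(x,y)^2=4\sum_{p\in\Pi}\ \sum_{\substack{x,y\in M(p)\\x\text{ before }y\text{ on }p}}c(x,y).$$

Suppose $y$ is the $j$-th mark after $x$ on $p$. Then $\operatorname{dist}(x,y)=2j\ge1+j$. Lemma 2.2, with $u=x$, $B=(y)$, $b=1$, and $g=j$, gives $c(x,y)\le\Delta/j$. So each of the $K$ choices of $p$ and $x\in M(p)$ contributes at most $\sum_{j=1}^n\Delta/j\le\Delta(1+\ln n)$ to the double sum. ∎

To finish, apply the Cauchy–Schwarz inequality to the $I$ nonzero terms of $S$:
$$S^2\le I\sum_{p,q}X_{pq}^2=I\,(S+Q).$$
Divide by $S^2$ and substitute Lemmas 2.3–2.5:
$$1\le\frac IS+\frac{IQ}{S^2}\le O\left(\frac{n^2}{\beta^3}\right)\cdot\frac\Delta K+O\left(\frac{n^3\log n}{\beta^3}\right)\cdot\left(\frac\Delta K\right)^2.$$
One of the two terms on the right is at least $1/2$, so
$$\frac K\Delta\le O\left(\frac{n^2}{\beta^3}+\frac{n^{3/2}\sqrt{\log n}}{\beta^{3/2}}\right).$$
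Since $\phi\le12K$, this proves Lemma 2.1, and with it Theorem 1.2. ∎

## 3 Greedy Loses Only One Logarithmic Factor

This section proves Theorem 1.3 and is not needed for Theorem 1.2. We keep the assumptions and notation of Section 2. The extra $\sqrt{\log n}$ came from the harmonic sum in Lemma 2.5, which we replace by the following estimate.

**Lemma 3.1.** *For every integer $\sigma\ge1$, we have $S\le\sigma I+32K\Delta/\sigma$.*

We first deduce the theorem. Combining Lemma 3.1 with Lemmas 2.3 and 2.4 gives
$$\frac K\Delta\le O\left(\frac{\sigma n^2}{\beta^3}+\frac n\sigma\right).$$
Taking $\sigma=\lceil\beta^{3/2}/n^{1/2}\rceil$ yields Lemma 2.1 with $R=O(n^{3/2}/\beta^{3/2}+n^2/\beta^3)$. As in Section 2.1, the algorithm then stops within $O(R\log n)$ rounds.

*Proof of Lemma 3.1.* The sum $S$ counts triples $(p,q,x)$ with $x\in M(p)\cap M(q)$. Say that the triple is *charged to $q$* if there are a node $y\in M(p)\cap M(q)$ and an integer $\ell\ge2\sigma$ such that

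- $y$ comes exactly $\ell$ steps after $x$ on $q$, and
- $x$ and $y$ are at most $\ell$ steps apart on $p$, in either order.

Define *charged to $p$* by exchanging the roles of the two paths.

*Uncharged triples.* Fix $(p,q)$, and suppose that two common marks are at least $2\sigma$ steps apart on $p$. Take whichever of $p,q$ separates them by more steps, choosing either in case of a tie. The mark that comes first on that path is charged to it. Thus any two uncharged common marks are fewer than $2\sigma$ steps apart on $p$, and there are at most $\sigma$ of them. In total, at most $\sigma I$ triples are uncharged.

*Charged triples.* Fix $p$ and $x\in M(p)$. We count the paths $q$ for which $(p,q,x)$ is charged to $q$. The witness $\ell$ satisfies $2b\le\ell<4b$ for some $b\in\{\sigma,2\sigma,4\sigma,\dots\}$, and then $y$ is fewer than $4b$ steps from $x$ on $p$.

For a given $b$, this portion of $p$ splits into at most $8$ subpaths with at most $b$ nodes each. By Lemma 2.2 with $u=x$ and $g=b$, each subpath accounts for at most $\Delta/b$ paths $q$. Summing over $b$ gives at most $16\Delta/\sigma$ paths.

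There are $K$ choices of $(p,x)$, so at most $16K\Delta/\sigma$ triples are charged to $q$. By symmetry, the same bound holds for triples charged to $p$. ∎
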